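\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}

\title{Convexity of multiplicities along geodesics by counting lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blum, Liu, and Qi on the convexity of the multiplicity along geodesics of filtrations, including its equality case. A length estimate for colon ideals replaces the intersection theory of the original argument, and a Dirichlet series replaces its distributional limit on the plane. The local ring need not contain a field. Rees's theorem for filtrations is obtained along the way.
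\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{center}
\emph{In this paper, $(R,\fm)$ is a Noetherian local ring of dimension $n\geq 1$ whose completion is a domain.}
\end{center}

\medskip

An \emph{$\fm$-filtration} is a decreasing family $\fa_\bullet=(\fa_\la)_{\la\in\bR_{>0}}$ of $\fm$-primary ideals such that $\fa_\la\fa_\mu\subset\fa_{\la+\mu}$ and, for each $\la$, $\fa_{\la-\epsilon}=\fa_\la$ for all small $\epsilon>0$. We put $\fa_\la=R$ for $\la\leq0$. The \emph{multiplicity}
\[
\e(\fa_\bullet)=\lim_{\la\to\infty}\frac{n!\,\ell(R/\fa_\la)}{\la^n}
\]
extends the Hilbert--Samuel multiplicity $\e(I)$ of an ideal. Blum, Liu, and Qi \cite{BLQ} discovered a convexity property of this invariant, from which they derived the convexity of the volume of quasi-monomial valuations and a new proof that normalized volume minimizers are unique up to scaling. Our purpose is to give a simpler proof of that property.

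\subsection{Multiplicity and geodesics}
The \emph{geodesic} joining two $\fm$-filtrations $\fa_{\bullet,0}$ and $\fa_{\bullet,1}$ consists of the $\fm$-filtrations
\[
\fa_{\la,t}=\sum_{\mu,\nu\in\bR,\ (1-t)\mu+t\nu=\la}\fa_{\mu,0}\cap\fa_{\nu,1},\qquad t\in[0,1].
\]
In the next statement, a tilde denotes the saturation, which is recalled in Section~\ref{ss:sat}.

\begin{theorem}\label{t:main}
Let $\fa_{\bullet,0}$ and $\fa_{\bullet,1}$ be $\fm$-filtrations of positive multiplicity, and put $E(t)=\e(\fa_{\bullet,t})$ for $t\in[0,1]$. Then
\begin{enumerate}
\item $E$ extends to a real analytic, hence smooth, function on a neighborhood of $[0,1]$;
\item $E^{-1/n}$ is concave on $[0,1]$;
\item $E^{-1/n}$ is linear if and only if $\widetilde\fa_{\bullet,0}=\widetilde\fa_{c\bullet,1}$ for some $c>0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{BLQ}, where $R$ is also assumed to contain a field. The same assumption appears in Qi's later theorem that these paths are metric geodesics \cite{Qi}.

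Following \cite[Section 4]{BLQ}, we write $E(t)$ as an integral over an interval and apply the Cauchy--Schwarz inequality. In that paper, which adapts \cite{BLXZ}, the measure is found by completing $R$, diagonalizing both filtrations over a coefficient field, taking a limit of distributional derivatives on $\bR^2$, and descending to a segment by homogeneity. We read off the colengths from a pair of inclusions of ideals, and then write down measures directly on the interval. Any subsequential limit of them will do.

\subsection{Rees's theorem}
The main algebraic difficulty lies in part (3), where one has to show that divisorial valuations determine the multiplicity. We do this by passing through a condition on colon ideals.

\begin{theorem}\label{t:colon}
Let $\fa_\bullet$ and $\fb_\bullet$ be $\fm$-filtrations, and fix a divisorial valuation $w$. The following are equivalent:
\begin{enumerate}
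\item $\e(\fa_\bullet\cap\fb_\bullet)=\e(\fb_\bullet)$;
\item $v(\fa_\bullet)\leq v(\fb_\bullet)$ for every divisorial valuation $v$;
\item $\liminf_{m\to\infty}w(\fa_m:\fb_m)/m=0$, where $m$ runs over the positive integers.
\end{enumerate}
\end{theorem}

Condition (3) says that, for infinitely many $m$, a single element of order $o(m)$ multiplies $\fb_m$ into $\fa_m$. For nested filtrations we recover \cite[Theorem 1.4]{BLQ}.

\begin{corollary}[Rees's theorem for filtrations]\label{c:rees}
Two $\fm$-filtrations $\fa_\bullet\subset\fb_\bullet$ have the same multiplicity exactly when they have the same saturation.
\end{corollary}

\begin{remark}[Relation to earlier work]
In \cite[Sections 2.3 and 3.3]{BLQ}, the passage from valuations to multiplicities uses intersection theory on a tower of normalized blowups over the completion of $R$. The $n$ factors of an intersection product are exchanged one at a time, as in \cite{Sze}. Cutkosky \cite{Cut26} has extended Corollary~\ref{c:rees} to all Noetherian local rings. His treatment avoids Okounkov bodies, and it also rests on intersection products. Here this step is replaced by the two length estimates (2)$\Rightarrow$(3)$\Rightarrow$(1) of Theorem~\ref{t:colon}, which are the main new point.

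Several other ingredients are borrowed, although we prove them in full. The argument for (1)$\Rightarrow$(2) is the one in \cite[Section 3.3]{BLQ}, which comes from \cite{LX,XZ}; see also \cite[Theorem 7.3]{Cut21}. The statements of Lemma~\ref{l:sat} and Corollary~\ref{c:compare} are contained in \cite{BLQ}. Comparing elements through the Rees valuations of an ideal is the idea behind Rees's degree functions \cite{Ree61}. The use of a filtration induced on an associated graded ring to obtain integral formulas for volumes goes back to \cite{Li,LX,XZ}. Producing a measure from a Dirichlet series at its critical exponent is a classical device; see \cite{Pat}.
\end{remark}

Section~\ref{s:prelim} states the three standard theorems that we quote. Section~\ref{s:sat} proves Theorem~\ref{t:colon} and Corollary~\ref{c:rees}, and Section~\ref{s:geo} proves Theorem~\ref{t:main}. No result of \cite{BLQ} is assumed.

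\section{Preliminaries}\label{s:prelim}

\subsection{Multiplicity}
The following theorem underlies the definition of the multiplicity, here as in \cite{BLQ}.

\begin{theorem}[{\cite[Theorems 1.1 and 6.5]{Cut14}}]\label{t:vol}
For every $\fm$-filtration $\fa_\bullet$, the sequences $n!\,\ell(R/\fa_m)/m^n$ and $\e(\fa_m)/m^n$ converge to the same finite limit $\e(\fa_\bullet)$.
\end{theorem}

By monotonicity, the first limit may be taken over real indices. Hence the rescaled filtration $\fa_{c\bullet}=(\fa_{c\la})_\la$ has multiplicity $c^n\e(\fa_\bullet)$. Intersections of filtrations are taken termwise.

\subsection{Valuations}
A \emph{divisorial valuation} will mean a real valuation $v$ of $\mathrm{Frac}(R)$ that is nonnegative on $R$, is positive on $\fm$, and has residue field of transcendence degree $n-1$ over $R/\fm$. It defines the $\fm$-filtration $\fa_\la(v)=\{f\in R\mid v(f)\geq\la\}$, whose multiplicity is written $\vol(v)$.

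For a nonzero ideal $I$, let $v(I)$ be the least value of $v$ on $I$. If $\fa_\bullet$ is an $\fm$-filtration, then $v(\fa_\la)\leq\lceil\la/\mu\rceil v(\fa_\mu)$ for $\la,\mu>0$. We may therefore define
\begin{equation}\label{e:fekete}
v(\fa_\bullet)=\lim_{\la\to\infty}\frac{v(\fa_\la)}{\la}=\inf_{\la>0}\frac{v(\fa_\la)}{\la}.
\end{equation}

\begin{theorem}[Izumi's inequality; \cite{Ree89}, {\cite[Remark 1.6]{RS}}]\label{t:izumi}
For every divisorial valuation $v$ there is $c>0$ such that $\fa_\la(v)\subset\fm^{\lceil c\la\rceil}$ for all $\la>0$.
\end{theorem}

It follows that $\vol(v)\geq c^n\e(\fm)>0$. It also follows that every $\fm$-filtration $\fa_\bullet$ admits a constant $C>0$ with
\begin{equation}\label{e:izumi}
\fa_{C\la}(v)\subset\fa_\la\qquad\text{for all }\la\geq1.
\end{equation}
Indeed, if $\fm^d\subset\fa_1$ and $C=2d/c$, then $\fa_{C\la}(v)\subset\fm^{d\lceil\la\rceil}\subset\fa_\la$.

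\begin{theorem}[Rees; {\cite[Theorem 9.1.2 and Sections 10.2, 10.4]{HS}}]\label{t:reesval}
For every $\fm$-primary ideal $I$ there are divisorial valuations $v_1,\dots,v_r$ and an integer $j_0\geq0$ such that, for all $f\in R$ and all integers $j\geq1$,
\[
v_i(f)\geq(j+j_0)\,v_i(I)\ \text{ for }i=1,\dots,r\quad\Longrightarrow\quad f\in I^j.
\]
\end{theorem}

The $v_i$ are the Rees valuations of $I$, which are divisorial because $\widehat R$ is equidimensional. The inequalities say that $f$ lies in the integral closure of $I^{j+j_0}$, and a suitable $j_0$ exists because $\widehat R$ is reduced. In particular, divisorial valuations exist.

\section{Saturation}\label{s:sat}

\subsection{Saturation and valuations}\label{ss:sat}
The \emph{saturation} of an $\fm$-filtration $\fa_\bullet$, introduced in \cite{BLQ}, is given by
\[
\widetilde\fa_\la=\{f\in\fm\mid v(f)\geq\la\,v(\fa_\bullet)\text{ for every divisorial valuation }v\}.
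\]
It commutes with rescaling, as $v(\fa_{c\bullet})=c\,v(\fa_\bullet)$.

\begin{lemma}\label{l:sat}
We have $\widetilde\fa_\bullet=\widetilde\fb_\bullet$ if and only if $v(\fa_\bullet)=v(\fb_\bullet)$ for every divisorial valuation $v$.
\end{lemma}

\begin{proof}
The numbers $v(\fa_\bullet)$ determine $\widetilde\fa_\bullet$ by definition. Conversely, \eqref{e:fekete} gives $\fa_\la\subset\widetilde\fa_\la$, so $\la\,v(\fa_\bullet)\leq v(\widetilde\fa_\la)\leq v(\fa_\la)$. Thus $v(\fa_\bullet)=\lim_{\la\to\infty}v(\widetilde\fa_\la)/\la$.
\end{proof}

Finitely many of these numbers can be approximated using a single element.

\begin{lemma}\label{l:one}
Let $\fa_\bullet$ be an $\fm$-filtration, $v_1,\dots,v_r$ divisorial valuations, $p$ a positive integer, and $\eta>0$. There are a positive multiple $q$ of $p$ and $f\in\fa_q$ with $v_i(f)<q\,(v_i(\fa_\bullet)+\eta)$ for all $i$.
\end{lemma}

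\begin{proof}
Choose a multiple $l$ of $p$ such that $K=\fa_l$ satisfies $v_i(K)<l\,(v_i(\fa_\bullet)+\eta)$ for all $i$. In the graded ring $\bigoplus_{j\geq0}K^j$, each
\[
P_i=\bigoplus_{j\geq0}\{f\in K^j\mid v_i(f)>j\,v_i(K)\}
\]
is a homogeneous prime that does not contain the degree one part. Homogeneous prime avoidance gives $j\geq1$ and $f\in K^j$ outside every $P_i$. Take $q=jl$.
\end{proof}

\subsection{Saturation and multiplicity}
For an $\fm$-primary ideal $J$ and $f\in R$, multiplication by $f$ identifies $R/(J:f)$ with $(J+fR)/J$. Consequently,
\begin{align}
\ell(R/J)-\ell(R/(J:f))&=\ell(R/(J+fR)),\label{e:exact}\\
\ell(R/(J:f))&\leq\ell(R/J)-\ell(R/K)\quad\text{for every ideal }K\supset J+fR.\label{e:inject}
\end{align}

\begin{proof}[Proof of Theorem~\ref{t:colon}]
Write $\fc_\bullet=\fa_\bullet\cap\fb_\bullet$.

\smallskip
(1)$\Rightarrow$(2). Suppose that $v(\fb_\bullet)<v(\fa_\bullet)$ for a divisorial valuation $v$. Choose an integer $p\geq1$ and $f\in\fb_p$ with $\delta:=p\,v(\fa_\bullet)-v(f)>0$. If $gf^k\in\fc_{pk}$, then $v(g)\geq\delta k$ by \eqref{e:fekete}. So \eqref{e:inject} gives
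\[
\ell(R/\fa_{\delta k}(v))\leq\ell(R/(\fc_{pk}:f^k))\leq\ell(R/\fc_{pk})-\ell(R/\fb_{pk}).
\]
Letting $k\to\infty$, we find $\e(\fc_\bullet)-\e(\fb_\bullet)\geq(\delta/p)^n\vol(v)>0$.

\smallskip
(2)$\Rightarrow$(3). Fix $0\neq u\in\fm$, and let $\epsilon>0$. By Theorem~\ref{t:vol}, there is an integer $p\geq1$ such that $I=\fa_p$ satisfies
\begin{equation}\label{e:choice}
\e(I)/p^n-\e(\fa_\bullet)<\epsilon^n\vol(w).
\end{equation}
Apply Theorem~\ref{t:reesval} to $I$ to obtain $v_1,\dots,v_r$ and $j_0$. Lemma~\ref{l:one}, with $\eta=\epsilon\min_iv_i(u)$, gives a multiple $q$ of $p$ and $f\in\fa_q$ such that
\[
\delta_i:=q\,\bigl(v_i(\fa_\bullet)+\epsilon\,v_i(u)\bigr)-v_i(f)>0\qquad\text{for all }i.
\]
With these choices fixed, let $k$ be a large integer, and put $m=qk$ and $J=I^{m/p}$.

We first find an element of small order that multiplies $f^k$ into $J$. Since $J+f^kR\subset\fa_m$,
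\[
\ell(R/(J:f^k))\leq\ell(R/J)-\ell(R/\fa_m)<\ell(R/\fa_{\epsilon m}(w)).
\]
The first inequality is \eqref{e:inject}. The second holds for large $k$, because its two sides, multiplied by $n!/m^n$, tend to the two sides of \eqref{e:choice}. Hence $(J:f^k)\not\subset\fa_{\epsilon m}(w)$, and there is $g\in R$ with
\[
gf^k\in J\qquad\text{and}\qquad w(g)<\epsilon m.
\]

We claim that $g'=gu^{\lceil\epsilon m\rceil}$ multiplies all of $\fb_m$ into $J$. If $h\in\fb_m$, then $v_i(h)\geq m\,v_i(\fb_\bullet)\geq m\,v_i(\fa_\bullet)$ by (2). Therefore
\[
v_i(g'h)\geq v_i(g)+m\bigl(\epsilon\,v_i(u)+v_i(\fa_\bullet)\bigr)=v_i(gf^k)+k\delta_i\geq\frac mp\,v_i(I)+k\delta_i.
\]
As soon as $k\delta_i\geq j_0v_i(I)$ for all $i$, Theorem~\ref{t:reesval} gives $g'h\in J$, proving the claim. Since $J\subset\fa_m$, we get $g'\in(\fa_m:\fb_m)$ for all large $k$. The lower limit in (3) is thus at most $\epsilon(1+w(u))$, and $\epsilon$ was arbitrary.

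\smallskip
(3)$\Rightarrow$(1). By \eqref{e:izumi}, there is $C>0$ with $\fa_{Cm}(w)\subset\fc_m$ for all $m\geq1$. Let $0<\epsilon<C$. For infinitely many $m$ there is $g\in R$ with $w(g)\leq\epsilon m$ and $g\fb_m\subset\fa_m$. For such $m$ and $g$,
\[
\fb_m\subset(\fc_m:g)\qquad\text{and}\qquad(\fa_{Cm}(w):g)\subset\fa_{(C-\epsilon)m}(w).
\]
Applying \eqref{e:exact} first to $\fc_m$ and then to $\fa_{Cm}(w)$, we obtain
\begin{align*}
\ell(R/\fc_m)-\ell(R/\fb_m)&\leq\ell(R/(\fc_m+gR))\leq\ell(R/(\fa_{Cm}(w)+gR))\\
&\leq\ell(R/\fa_{Cm}(w))-\ell(R/\fa_{(C-\epsilon)m}(w)).
\end{align*}
Hence $0\leq\e(\fc_\bullet)-\e(\fb_\bullet)\leq\bigl(C^n-(C-\epsilon)^n\bigr)\vol(w)$. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rees}]
Here $\fa_\bullet\cap\fb_\bullet=\fa_\bullet$, and $v(\fa_\bullet)\geq v(\fb_\bullet)$ for all $v$. Combine the equivalence (1)$\Leftrightarrow$(2) with Lemma~\ref{l:sat}.
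\end{proof}

\begin{corollary}\label{c:compare}
If $\fa_\bullet$ and $\fb_\bullet$ are $\fm$-filtrations of positive multiplicity, there is $D\geq1$ such that $\fa_{D\la}\subset\fb_\la$ and $\fb_{D\la}\subset\fa_\la$ for all $\la\geq1$.
\end{corollary}

\begin{proof}
Let $w$ be a divisorial valuation. If $w(\fa_\bullet)=0$, then $w(\fa_m:\fm)/m\to0$. Applying (3)$\Rightarrow$(1) to $\fa_\bullet$ and the constant filtration $(\fm)_{\la>0}$, which has multiplicity zero, would give $\e(\fa_\bullet)=0$. So $w(\fa_\bullet)>0$. For all large $D$, \eqref{e:fekete} and \eqref{e:izumi} now give $\fa_{D\la}\subset\fa_{Dw(\fa_\bullet)\la}(w)\subset\fb_\la$ for $\la\geq1$. The other inclusion follows by symmetry.
\end{proof}

\section{Multiplicity and geodesics}\label{s:geo}

We keep the hypotheses of Theorem~\ref{t:main}, abbreviate $\fa_\bullet=\fa_{\bullet,0}$ and $\fb_\bullet=\fa_{\bullet,1}$, and fix $D$ as in Corollary~\ref{c:compare}.

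\subsection{Colengths along the geodesic}
Points of a multiset are always counted with multiplicity.

\begin{proposition}\label{p:count}
There is a multiset $\Sigma$ in $\bR_{\geq0}^2$ such that, for all $\la,c>0$ and $t\in[0,1]$,
\begin{align}
\ell(R/\fa_{\la,t})&=\#\{(x,y)\in\Sigma\mid(1-t)x+ty<\la\},\label{e:count1}\\
\ell(R/(\fa_\la\cap\fb_{c\la}))&=\#\{(x,y)\in\Sigma\mid\min(x,y/c)<\la\}.\label{e:count2}
\end{align}
All but finitely many points of $\Sigma$ satisfy $x>0$ and $D^{-1}\leq y/x\leq D$.
\end{proposition}

\begin{proof}
For $x\geq0$, put $\fa_{>x}=\bigcup_{\mu>x}\fa_\mu$ and $G_x=\fa_x/\fa_{>x}$. These modules have finite length, and only finitely many are nonzero for $x$ in a bounded interval. For an ideal $J$, let $\ini_x(J)$ be the image of $J\cap\fa_x$ in $G_x$. If $J$ contains some $\fa_\mu$, then filtering $R/J$ by the images of the $\fa_x$ and using left continuity gives
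\begin{equation}\label{e:graded}
\ell(R/J)=\sum_{x\geq0}\ell\bigl(G_x/\ini_x(J)\bigr).
\end{equation}
By the choice of $D$, this applies to $\fa_\la\cap\fb_{c\la}$ and to $\fa_{\la,t}\supset\fa_\la\cap\fb_\la$.

For fixed $x$, the integer-valued function $y\mapsto\ell(G_x/\ini_x(\fb_y))$ is nondecreasing and left continuous. It vanishes for $y\leq0$, and it equals $\ell(G_x)$ for large $y$, since then $\fb_y\subset\fa_{>x}$. Let $\Sigma$ contain $(x,y)$ with multiplicity equal to the jump of this function at $y$. Thus $\Sigma$ has $\ell(G_x)$ points with first coordinate $x$, and
\begin{equation}\label{e:fiber}
\ell\bigl(G_x/\ini_x(\fb_\nu)\bigr)=\#\{y<\nu\mid(x,y)\in\Sigma\}\qquad\text{for all }\nu\in\bR.
\end{equation}

For $t=0$, both sides of \eqref{e:count1} equal $\sum_{x<\la}\ell(G_x)$. For $t>0$, fix $x$ and define $\nu$ by $(1-t)x+t\nu=\la$. Every summand $\fa_{\mu'}\cap\fb_{\nu'}$ of $\fa_{\la,t}$ has $\mu'>x$ or $\nu'\geq\nu$, so
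\[
\fa_x\cap\fb_\nu\ \subset\ \fa_{\la,t}\ \subset\ \fa_{>x}+\fb_\nu.
\]
Applying $\ini_x$ to either outer ideal gives $\ini_x(\fb_\nu)$. Hence $\ini_x(\fa_{\la,t})=\ini_x(\fb_\nu)$, and \eqref{e:count1} follows from \eqref{e:graded} and \eqref{e:fiber}. The same two formulas give \eqref{e:count2}, because $\ini_x(\fa_\la\cap\fb_{c\la})$ is zero for $x<\la$ and equals $\ini_x(\fb_{c\la})$ for $x\geq\la$.

Only finitely many points of $\Sigma$ have $x<D$. If $x\geq D$, then $\fa_x\subset\fb_{x/D}$, and $\fb_\nu\subset\fa_{>x}$ for every $\nu>Dx$. By \eqref{e:fiber}, the points with first coordinate $x$ then satisfy $x/D\leq y\leq Dx$.
\end{proof}

The ideals $\fa_{\la,t}$ are $\fm$-primary, decreasing, and multiplicative by their definition, and \eqref{e:count1} shows that they are left continuous in $\la$. So $\fa_{\bullet,t}$ is indeed an $\fm$-filtration, and Theorem~\ref{t:vol} applies to it.

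\subsection{Limit measure}
We use an elementary Abelian lemma.

\begin{lemma}\label{l:abel}
Let $(u_i)$ be a family of positive real numbers such that $N(\la)=\#\{i\mid u_i<\la\}$ is finite for all $\la$ and $n!\,N(\la)/\la^n\to L<\infty$ as $\la\to\infty$. Then $\sum_iu_i^{-s}$ converges for $s>n$, and
\[
\lim_{s\to n^+}(n-1)!\,(s-n)\sum_iu_i^{-s}=L.
\]
\end{lemma}

\begin{proof}
Removing finitely many terms affects neither limit, so assume that all $u_i\geq1$. Summing the identities $u_i^{-s}=s\int_{u_i}^\infty\la^{-s-1}\,d\la$ gives
\[
(s-n)\sum_iu_i^{-s}=s\int_1^\infty\frac{N(\la)}{\la^n}\,(s-n)\la^{n-s-1}\,d\la.
\]
The function $N(\la)/\la^n$ is bounded on $[1,\infty)$, and $(s-n)\la^{n-s-1}\,d\la$ is a probability measure whose mass on any bounded interval tends to zero as $s\to n^+$. So the right side is finite and tends to $nL/n!$.
\end{proof}

\begin{proposition}\label{p:measure}
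There is a finite nonzero Borel measure $\sigma$ on $[D^{-1},D]$ such that, for all $t\in[0,1]$ and $c>0$,
\[
E(t)=\int(1-t+tz)^{-n}\,d\sigma(z)\qquad\text{and}\qquad\e(\fa_\bullet\cap\fb_{c\bullet})=\int\max(1,c/z)^n\,d\sigma(z).
\]
\end{proposition}

\begin{proof}
Let $\Sigma'$ be obtained from $\Sigma$ by removing the finitely many exceptional points in Proposition~\ref{p:count}. For $s>n$, consider the sum of point masses
\[
\sigma_s=(n-1)!\,(s-n)\sum_{(x,y)\in\Sigma'}x^{-s}\,\delta_{y/x}
\]
on $[D^{-1},D]$. Let $\varphi(z)$ be $1-t+tz$ or $\min(1,z/c)$. By Proposition~\ref{p:count} and Lemma~\ref{l:abel},
\[
\int\varphi^{-s}\,d\sigma_s=(n-1)!\,(s-n)\sum_{(x,y)\in\Sigma'}\bigl(x\,\varphi(y/x)\bigr)^{-s}
\]
tends to $E(t)$ or $\e(\fa_\bullet\cap\fb_{c\bullet})$, respectively, as $s\to n^+$. The case $t=0$ shows that the total mass of $\sigma_s$ tends to $E(0)\in(0,\infty)$. As the interval is compact, $\sigma_s$ converges weakly along some sequence $s\to n^+$ to a measure $\sigma$ of mass $E(0)$. For each $\varphi$, we have $\varphi^{-s}\to\varphi^{-n}$ uniformly on the interval, and both formulas follow.
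\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}
(1) Let $\sigma$ be as in Proposition~\ref{p:measure}. On $[0,1]\times[D^{-1},D]$ we have $1-t+tz\geq D^{-1}$. So $|1-t+tz|$ stays bounded away from zero, uniformly in $z$, for $t$ in a complex neighborhood of $[0,1]$. The integral for $E$ defines a holomorphic function there, and it may be differentiated under the integral sign.

(2) Fix $t\in[0,1]$ and note that $E(t)>0$. Define a probability measure and a function by
\[
d\rho=\frac{(1-t+tz)^{-n}}{E(t)}\,d\sigma,\qquad\psi(z)=\frac{z-1}{1-t+tz}.
\]
At $t$, differentiation gives $E'/E=-n\int\psi\,d\rho$ and $E''/E=n(n+1)\int\psi^2\,d\rho$. Hence $F=E^{-1/n}$ satisfies
\begin{equation}\label{e:variance}
\frac{F''}{F}=\frac{n+1}{n^2}\Bigl(\frac{E'}{E}\Bigr)^2-\frac1n\,\frac{E''}{E}
=-(n+1)\left(\int\psi^2\,d\rho-\Bigl(\int\psi\,d\rho\Bigr)^2\right)\leq0.
\end{equation}

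(3) The variance in \eqref{e:variance} vanishes exactly when $\psi$ is constant $\rho$-almost everywhere. The function $\psi$ is injective, since $\psi'(z)=(1-t+tz)^{-2}>0$, and $\rho$ has the same null sets as $\sigma$. Thus $F$ is linear if and only if $\sigma$ is concentrated at a single point $c>0$.

For any $c>0$, we have $\e(\fa_\bullet)=\int1\,d\sigma$ and $\e(\fb_{c\bullet})=c^nE(1)=\int(c/z)^n\,d\sigma$. Comparing these with the second formula of Proposition~\ref{p:measure} and then applying Theorem~\ref{t:colon} yields
\begin{align*}
\sigma(\{z<c\})=0&\iff\e(\fa_\bullet\cap\fb_{c\bullet})=\e(\fa_\bullet)\iff v(\fb_{c\bullet})\leq v(\fa_\bullet)\text{ for all }v,\\
\sigma(\{z>c\})=0&\iff\e(\fa_\bullet\cap\fb_{c\bullet})=\e(\fb_{c\bullet})\iff v(\fa_\bullet)\leq v(\fb_{c\bullet})\text{ for all }v,
\end{align*}
where $v$ ranges over the divisorial valuations. By Lemma~\ref{l:sat}, $\sigma$ is concentrated at $c$ if and only if $\widetilde\fa_\bullet=\widetilde\fb_{c\bullet}$.
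\end{proof}

\end{document}
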